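\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\val}{\operatorname{val}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that Finite Memory Determinacy\\ Extends to Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Roux and Pauly gave general conditions under which finite-memory determinacy of two-player win/lose games on finite graphs yields finite-memory Nash equilibria in multi-player multi-outcome games. We give a short, self-contained proof of their two transfer theorems. The main step is an auxiliary game in which a player chooses when to leave a given ultimately periodic run.

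The memory bound stated in their second theorem turns out to be too small. We give a counterexample and prove a corrected bound, which the example matches up to an additive constant.
\end{abstract}

\section{Introduction}

In reactive synthesis, a system and its environment move a token through a finite graph, and a controller is a winning strategy that a finite automaton can execute. With several players, each ranking the runs in her own way, winning strategies give way to Nash equilibria. One would like to obtain finite-memory equilibria from the two-player theory without reopening that theory for each kind of objective.

\name{Le Roux} and \name{Pauly} \cite{LP} proved two transfer theorems of this kind. The first (Theorem~\ref{thm:many} below) concerns all games with given preferences, and the second (Theorem~\ref{thm:one}) concerns a single game. Their work generalizes a result of \name{Brihaye}, \name{De Pril} and \name{Schewe} \cite{BDS}. The method of setting each player against the coalition of the others was used earlier by \name{Thuijsman} and \name{Raghavan} \cite{TR} and by \name{Gr\"adel} and \name{Ummels} \cite{GU}.

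Our goal is a simpler proof. The difficulty is concentrated in one place. A player follows an optimal strategy, and switches to another when the mistakes of her opponents have made the old one suboptimal. She may switch forever, and then no single strategy vouches for the resulting run. In \cite{LP} this is handled by describing the values along the run explicitly, extracting a periodic chain from them, and deriving a limit property of the preference.

For the first theorem none of this is needed. We let the player follow the run for as long as she likes, with the option of leaving it for the original game. This is again a game on a finite graph, so she has an optimal strategy. If the values keep rising then no exit is best, so that strategy never leaves. Hence the run is at least as good as every value along it.

We prove the first theorem exactly as stated in \cite{LP}. We prove the second with the same hypotheses and the same existence claim, but with a larger memory bound, because the stated one is false (Example~\ref{ex:bound}). Our proofs use no results from the literature.

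\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:background} fixes the notation and Section~\ref{sec:results} states the two theorems. Section~\ref{sec:proofs} contains the lemmata behind them. Section~\ref{sec:discussion} compares the argument with earlier work and gives the counterexample.

\section{Background}
\label{sec:background}

The setting is that of \cite{LP}, in lighter notation.

\paragraph{Games on finite graphs:}
A game $g$ consists of a finite directed graph $(V,E)$ without dead ends, a start vertex $v_0$, a colouring $V\to C$, a partition of $V$ into sets $V_a$ owned by the players $a\in A$, and for each player a strict weak order $\prec_a$ on colour sequences. Thus $\pi\preceq_a\rho$, defined as $\neg(\rho\prec_a\pi)$, is a total preorder. \emph{Histories} are the finite paths from $v_0$, and \emph{runs} are the infinite ones. A run is \emph{regular} if it is ultimately periodic. Runs are compared by their colours, even if they belong to different graphs.

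A strategy of $a$ picks a successor after each history ending in $V_a$. A profile of strategies is a \emph{Nash equilibrium} if no player obtains a run she strictly prefers by changing only her own strategy. Players who own no vertex never move, so within one game we may take $A$ to be finite.

\paragraph{Finite-memory strategies:}
A \emph{machine} is a map $V\times Q\to V\times Q$, with $Q$ finite, together with a start state in $Q$. On reading a vertex it names a successor and updates its state. A strategy is \emph{finite-memory} if it is computed by a machine reading the history. Machines playing against each other produce a regular run. A machine or finite automaton \emph{uses $m$ bits} if it has at most $2^m$ states. We write $\log$ for $\lceil\log_2\rceil$.

\paragraph{Threshold games:}
Fix a player $a$; we drop the subscript $a$ when it is clear. We call her \emph{Player 1}. \emph{Player 2} is the coalition of the others, which controls $V\setminus V_a$ and is given the reverse order. For a history $h$ and a strategy $s$ of either side, let $[h,s]$ be the set of runs that extend $h$ and follow $s$ from the last vertex of $h$ on. Here $s$ need only be defined on $h$ and its extensions.

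For a run $\rho$ extending $h$, the \emph{future threshold game} at $h$ with threshold $\rho$ is played from $h$, and Player 1 wins iff the resulting run is $\succ\rho$. The \emph{threshold games} are those with $h=v_0$. A game is \emph{determined} if one side has a winning strategy. The (future) threshold games are \emph{determined using uniformly finite memory} if, for some $m$ depending only on $g$ and $a$, each of them is won by an $m$-bit machine of one side, started at the last vertex of $h$.

\paragraph{Guarantees and optimality:}
The \emph{guarantee} of $s$ at $h$ is the set of runs extending $h$ that are at least as good, for the side playing $s$, as some member of $[h,s]$. The guarantees of one side at $h$ are upward closed in a total preorder, hence nested. A strategy wins a threshold game at $h$ iff its guarantee lies in the winning set of its side. So a strategy with a smaller guarantee wins at least the same games.

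A strategy is \emph{optimal at $h$} if its guarantee at $h$ is the smallest possible, and \emph{subgame-optimal} if it is optimal at every history. Its \emph{optimality is regular} if a finite automaton recognizes the histories at which it is optimal.

\paragraph{Saddle points and values:}
Strategies $s$ of Player 1 and $t$ of Player 2 form a \emph{saddle point at $h$} if $\pi\preceq\rho$ for all $\pi\in[h,t]$ and $\rho\in[h,s]$. The one run in $[h,s]\cap[h,t]$ is then called the \emph{value} $\val(h)$.

\begin{observation}\label{obs:value}
Suppose there is a saddle point at $h$, and let $s'$ be any strategy of Player 1. Then some run in $[h,s']$ is $\preceq\val(h)$, and $s'$ is optimal at $h$ iff all runs in $[h,s']$ are $\succeq\val(h)$. The symmetric statements hold for Player 2.
\end{observation}
\begin{proof}
For the first claim, play $s'$ against $t$. It follows that the guarantee of $s'$ contains all runs that extend $h$ and are $\succeq\val(h)$. These runs form the guarantee of $s$, which is therefore the smallest.
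\end{proof}

In particular, both members of a saddle point are optimal, and the value is unique up to indifference. We use Observation~\ref{obs:value} without further mention.

\section{Main results}
\label{sec:results}

Preferences are \emph{closed under antagonism} if for every $a\in A$ some $b\in A$ has $\mathord{\prec_b}=\mathord{\prec_a^{-1}}$. Handing all vertices outside $V_a$ to this $b$ makes Player 2 an actual player.\footnote{We assume $b\neq a$. Otherwise $\prec_a$ is empty, every pair of strategies is a saddle point, and all claims about $a$ and the coalition against her are trivial.}

\begin{theorem}[{\cite[Theorem 8]{LP}}]\label{thm:many}
Let $(\prec_a)_{a\in A}$ be closed under antagonism. Each of the following properties is asserted of all games with colours $C$, players $A$ and these preferences, and of all their players.
\begin{itemize}
\item {\bf OIR:} Optimality of every finite-memory strategy is regular.
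\item {\bf fm-SOS:} A finite-memory subgame-optimal strategy exists.
\item {\bf fm-NE:} A Nash equilibrium in finite-memory strategies exists.
\item {\bf FTG-d:} All future threshold games are determined.
\item {\bf TG-ufmd}, {\bf FTG-ufmd:} The threshold games, respectively the future threshold games, are determined using uniformly finite memory.
\end{itemize}
Then the following implications hold.
\begin{enumerate}
\item FTG-ufmd $\wedge$ OIR $\Rightarrow$ FTG-d $\wedge$ fm-SOS.
\item FTG-d $\wedge$ fm-SOS $\Rightarrow$ FTG-ufmd.
\item FTG-d $\wedge$ fm-SOS $\Rightarrow$ fm-NE.
\item FTG-ufmd $\Rightarrow$ TG-ufmd.
\item fm-NE $\Rightarrow$ TG-ufmd.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item FTG-d is immediate, and fm-SOS is Lemma~\ref{lem:many}.
\item Fix $a$. By closure under antagonism, Players 1 and 2 have finite-memory subgame-optimal strategies $s$ and $t$. An optimal strategy wins whatever its side can win, so by FTG-d every future threshold game is won by $s$ or $t$. Start the winning machine in the state it has reached at the given history.
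\item By Lemma~\ref{lem:saddle}, the pair $(s,t)$ just found is a saddle point at every history. Apply Lemma~\ref{lem:trigger} with $k=1$ and $D=0$.
\item Take $h=v_0$.
\item A finite-memory Nash equilibrium of the game between Players 1 and 2 is a saddle point at $v_0$. Apply the converse part of Lemma~\ref{lem:saddle}.\qedhere
\end{enumerate}
\end{proof}

The second theorem assumes nothing about other games, and requires a limit property instead.

\begin{definition}
A preference $\prec$ is \emph{Mont} in $g$ if the following holds. Let $h_0,h_1,\dots$ be longer and longer prefixes of a run $\rho$, all ending in the same vertex, and let $h_0\lambda$ be a regular run. If $h_0\lambda\prec h_1\lambda\prec\cdots$, then $h_0\lambda\prec\rho$.
\end{definition}

\begin{theorem}[{\cite[Theorem 12]{LP}, with the bound corrected}]\label{thm:one}
Let $g$ be a game in which the following hold for every player $a$.
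\begin{enumerate}
\item The future threshold games for $a$ are determined. Each side has $k$ strategies in $g$, using $T$ bits each, such that every future threshold game it can win is won by one of them.
\item Optimality of each of these strategies is recognized by an automaton using $D$ bits.
\item The preference $\prec_a$ is Mont in $g$.
\end{enumerate}
Then $g$ has a Nash equilibrium in finite-memory strategies, each using
\[
|A|(kD+kT+\log k)+(|A|-1)(kD+kT)+\log|V|+2\quad\text{bits.}
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:saddle}, the given strategies contain a saddle point at every history. Apply Lemma~\ref{lem:one}, and then Lemma~\ref{lem:trigger} with $S=kD+kT+\log k$.
\end{proof}

The bound stated in \cite{LP} is $|A|(kD+kT+\log k)+1$. Subsection~\ref{subsec:bound} shows that neither of our two middle terms can be dropped.

\section{Main proofs}
\label{sec:proofs}

We first give three lemmata that serve both theorems, and then treat the assumptions of each theorem in turn.

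\paragraph{Lemmata shared by both theorems:}
The first lemma turns determinacy into saddle points.

\begin{lemma}\label{lem:saddle}
Let $F$ be a finite set of strategies, with at least one for each side. If every threshold game at $h$ is won by a member of $F$, then $F$ contains a saddle point at $h$. Conversely, every threshold game at $h$ is won by a member of any saddle point at $h$.
\end{lemma}
\begin{proof}
Let $s$ and $t$ be the strategies of the two sides in $F$ with the smallest guarantees. Every threshold game at $h$ is won by one of them. If $\rho\in[h,s]$, then $s$ does not win with threshold $\rho$. So $t$ does, which means that all runs in $[h,t]$ are $\preceq\rho$.

Conversely, given a saddle point $(s,t)$, the threshold $\rho$ is won by $s$ if $\rho\prec\val(h)$, and by $t$ otherwise.
\end{proof}

Now suppose there is a saddle point at every history. For each history $h$ choose a strategy $s_h$ of Player 1 that is optimal at $h$, subject to one rule:
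\[
s_{hv}=s_h\quad\text{whenever $s_h$ is optimal at $hv$.}
\]
We call $s(h):=s_h(h)$ a \emph{switching strategy}. We say that a run extending $h$ \emph{climbs from $h$} if the values of its prefixes from $h$ on are non-decreasing and have no greatest element.

\begin{lemma}\label{lem:switch}
Let $s$ be a switching strategy. If $\rho\in[h,s]$ and $\rho\prec\val(h)$, then $\rho$ climbs from $h$.
\end{lemma}
\begin{proof}
Let $h=h_0,h_1,\dots$ be the successive prefixes of $\rho$, and write $s_n$ for $s_{h_n}$. The step from $h_n$ to $h_{n+1}$ follows $s_n$. So the runs in $[h_{n+1},s_n]$ lie in $[h_n,s_n]$ and are all $\succeq\val(h_n)$. One of them is $\preceq\val(h_{n+1})$, so $\val(h_n)\preceq\val(h_{n+1})$. If these two values are equally good, then $s_n$ is optimal at $h_{n+1}$, and $s_{n+1}=s_n$. Hence, if some $\val(h_n)$ were greatest, we would have $\rho\in[h_n,s_n]$ and $\rho\succeq\val(h_n)\succeq\val(h)$.
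\end{proof}

Equilibria come from the usual threat of punishment.

\begin{lemma}\label{lem:trigger}
Let $S\ge T+\log k$, and let $g$ satisfy the following for every player $a$.
\begin{enumerate}
\item There is a saddle point at every history, and $a$ has a subgame-optimal strategy $s_a$ using $S$ bits.
\item The coalition against $a$ has $k$ strategies using $T$ bits each, and at every history one of them is optimal. Optimality of each is recognized using $D$ bits.
\end{enumerate}
Put $m=|A|S+(|A|-1)(kD+kT)$. Then $g$ has a Nash equilibrium whose strategies use $m+\log|V|+2$ bits each.
\end{lemma}
\begin{proof}
The players follow the run $\rho$ of $(s_a)_{a\in A}$. If $a$ is the first to leave it, by her move after $h$, the others change for good to the first of the $k$ strategies against $a$ that is optimal at $h$, say $t$. A unilateral deviation thus yields a run $\pi\in[h,t]$, while $\rho\in[h,s_a]$. So $\pi\preceq_a\val_a(h)\preceq_a\rho$, and we have an equilibrium.

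To implement it, a player simulates all the $s_a$, together with the coalition strategies and automata directed against the other players. This takes $m$ bits. She stores the last vertex $u$ she has read, and these $m$ bits as they were before $u$. On reading the next vertex she can then tell whether the owner of $u$ has deviated, and if so compute $t$ and its current state. From then on she stores only $u$, the index of $t$ and the state of $t$. (After a deviation of her own she plays any fixed moves.) Including a start state, this makes at most $1+|V|2^m+|V|k2^T\le 4|V|2^m$ states.
\end{proof}

It remains to find finite-memory subgame-optimal strategies. By Lemma~\ref{lem:switch}, the only runs that can spoil a switching strategy are climbing ones.

\paragraph{Using assumptions on a \emph{given} game:}

\begin{lemma}\label{lem:one}
Under the assumptions of Theorem~\ref{thm:one}, each player has a subgame-optimal strategy using $kD+kT+\log k$ bits.
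\end{lemma}
\begin{proof}
By Lemma~\ref{lem:saddle} we can build a switching strategy $s$ from her $k$ strategies. It runs them and their automata in parallel and stores the index in use, which takes the stated number of bits.

The value of any history $h'$ is the outcome of two of the given machines. So it is a regular run $h'\lambda$, where $\lambda$ is determined by the last vertex of $h'$, two indices and two states, and thus ranges over a finite set. Suppose $\rho\in[h,s]$ and $\rho\prec\val(h)$. By Lemma~\ref{lem:switch}, $\rho$ has prefixes $h_0,h_1,\dots$ extending $h$ with strictly increasing values. Passing to a subsequence, we may assume that they share their last vertex and their $\lambda$. The Mont property gives $\rho\succ h_0\lambda=\val(h_0)\succeq\val(h)$, a contradiction.
\end{proof}

\paragraph{Using assumptions on \emph{all} games:}
Under FTG-ufmd, Lemma~\ref{lem:saddle} applies to the finite set of all $m$-bit machines, for a suitable $m$. So every game has a finite-memory saddle point at every history. The next lemma is the key step.

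\begin{lemma}\label{lem:exit}
Assume FTG-ufmd. If a regular run $\rho$ of $g$ climbs from $h$, then $\rho\succeq\val(h)$.
\end{lemma}
\begin{proof}
Draw $\rho$ as the only run of a lasso-shaped graph whose vertices are copies of vertices of $g$, with the same colours, all owned by Player 1. Add a disjoint copy of $g$. For each edge $x\to y$ of the lasso, add an \emph{exit} edge from $x$ to the vertex of $g$ that $y$ copies.

Consider this new game after $h$ has been traced in the lasso, and let $w$ be the value there. Player 1 either completes $\rho$, or exits at a longer prefix $h'$ of $\rho$, whereupon $g$ is played from $h'$. She can exit at any such $h'$ and then play optimally, so $w\succeq\val(h')$ for all of them. If an optimal strategy exited at some $h'$, Player 2 could hold it to $\val(h')$. Then $\val(h')\succeq w$ would be a greatest value along $\rho$ from $h$ on, and there is none. So an optimal strategy never exits, and $\rho\succeq w\succeq\val(h)$.
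\end{proof}

\begin{lemma}\label{lem:many}
FTG-ufmd and OIR imply fm-SOS.
\end{lemma}
\begin{proof}
Fix $g$ and $a$, and take $m$ from FTG-ufmd. For each $m$-bit machine $\mu$, let $O_\mu$ be the set of histories $h$ at which $\mu$, started at the last vertex of $h$, is optimal for Player 1. These finitely many sets cover all histories.

Each $O_\mu$ is regular. To see this, take the game on $V\times\{0,1\}$ that starts at $(v_0,0)$, inherits colours and owners from $g$, and has an edge $(u,i)\to(v,j)$ whenever $(u,v)\in E$ and $i\le j$. Apply OIR to a strategy that makes fixed moves in layer $0$ and starts $\mu$ on entering layer $1$. A history $h\ne v_0$ lies in $O_\mu$ iff this strategy is optimal at the copy of $h$ that has only its last vertex in layer $1$.

We obtain a finite-memory switching strategy $s$ as follows. It runs automata for all the $O_\mu$ and holds one $m$-bit machine, whose current state is regarded as its start state. When a vertex arrives, it keeps the held machine $\mu$ if the new history lies in $O_\mu$, and otherwise replaces it by an optimal one. The held machine then reads the vertex and supplies the move.

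Fix a history $h$. The runs in $[h,s]$ are the projections of the runs of a finite graph: a path spelling $h$, followed by the product of $g$ with the states of $s$, in which Player 1's moves are fixed by $s$. Give all vertices of this graph to Player 2. A finite-memory saddle point of the resulting game yields a regular run $\rho$ that is least in $[h,s]$. If $\rho\prec\val(h)$, then $\rho$ climbs from $h$ by Lemma~\ref{lem:switch}, contradicting Lemma~\ref{lem:exit}. So $s$ is optimal at $h$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison to previous work}

The closest work is \cite{LP} and its conference version \cite{LPSR}; we know of no later proof of these theorems. Several ingredients are taken from there: the switching strategy, the pigeonhole argument of Lemma~\ref{lem:one}, and the product graph that supplies a regular worst run \cite[Lemmata 18 and 24]{LP}. Guarantees are due to \name{Le Roux} \cite{LR}. Lemma~\ref{lem:saddle} condenses the needed parts of \cite[Lemmata 14 and 15]{LP}. Working with saddle points is standard, as for instance in the work of \name{Gimbert} and \name{Zielonka} \cite{GZ}. Lemma~\ref{lem:trigger} is the classical punishment construction \cite{TR,GU,BDS}.

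The main difference is Lemma~\ref{lem:exit}. For Implication 1, the proof in \cite{LP} builds a finite family of best responses for the opponent, and uses OIR for the opponent to select among them periodically. It then extracts an increasing chain of runs of the form $h_0h_1^nh_2h_3^\omega$, and passes to the limit through a separately proved ``regular-Mont'' property. The loop with one fixed exit used for that property \cite[Lemma 20]{LP} is the precursor of our lemma. A lasso with exits into $g$ also occurs in \cite[Lemma 21]{LP}, where it supplies punishing strategies. Our observation is that using such a graph for the limit step makes the form of the values irrelevant. The family of best responses, the opponent's OIR, the chain and the regular-Mont property all disappear.

There are two smaller savings. Comparing values replaces the calculus of guarantees \cite[Lemma 13]{LP}, and one equilibrium construction replaces two \cite[Lemmata 21 and 22]{LP}. The two-layer game in Lemma~\ref{lem:many} is an addition. It covers a point left implicit in \cite{LP}: OIR speaks of strategies that have read the whole history, whereas FTG-ufmd provides machines started at its end.

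\subsection{On the memory bound}
\label{subsec:bound}

The count in \cite[Lemma 22]{LP} omits two costs. A machine must remember something about the previous vertex in order to notice a deviation. Also, the punishing machines must read the history before the deviation, so they cannot simply reuse the memory of the first phase. Both costs can be unavoidable. \name{Main} \cite{Main} showed that memory growing with the graph can be necessary for equilibria with a prescribed winner in B\"uchi games. We need a lower bound for all equilibria.

\begin{example}\label{ex:bound}
Let $N,p,q,r\geq1$ be pairwise coprime, and let $Y=\mathbb Z_N\times\{0,1\}$. Writing $[d\mid n]$ for $1$ if $d$ divides $n$ and $0$ otherwise, put
\[
x^*_n=[p\mid n],\qquad y^*_n=(n\bmod N,\ [q\mid n]).
\]
Player $a$ owns the vertices in $Y$ and a sink, and player $b$ owns those in $Y\times\{0,1\}$. So $|V|=6N+1$. Each vertex is its own colour. Round $n\geq0$ begins at a vertex $y_n\in Y$, with $y_0=y_0^*$. Player $a$ either \emph{stops} by moving to the sink, or picks a bit $x_n$ and moves to $(y_n,x_n)$. In the latter case $b$ picks any $y_{n+1}\in Y$. The payoffs are as follows.
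\begin{itemize}
\item Player $a$ gets $1$ if she never stops and $x_n=x_n^*$ for all $n$. Otherwise she gets $0$.
\item Player $b$ gets $1$ if he is \emph{honest}, meaning that $y_n=y_n^*$ in all rounds reached. If he is dishonest, he gets $2$ when the run is not regular or $a$ stops in a round not divisible by $r$, and $0$ otherwise.
\end{itemize}

\noindent{\bf Claim:} The assumptions of Theorem~\ref{thm:one} hold with $k=1$, $D=0$ and $T=\log\max(p,q,r)$.
\begin{proof}
Playing $x^*$ secures for $a$ the best payoff still possible after any history. So it forms a saddle point with any fixed moves of $b$.

For $b$, let $s$ add $1$ to the first coordinate and take the second from $y^*$. Let $t$ be the strategy of $a$ that stops in the rounds divisible by $r$. Consider a history without a stop. If $b$ has been honest so far, then $s$ secures $1$ and $t$ concedes at most $1$. If not, then $t$ concedes only $0$. After a stop the payoff is settled. So $(s,t)$ is a saddle point at every history.

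Each of these strategies needs at most one counter, modulo $p$, $q$ or $r$, and is optimal everywhere. The first assumption now follows from Lemma~\ref{lem:saddle}. The Mont property is vacuous, as there are finitely many payoffs.
\end{proof}

\noindent{\bf Claim:} In every finite-memory Nash equilibrium, the machine of $a$ has at least $Npqr$ states.
\begin{proof}
The equilibrium run is regular, and each player can secure $1$. So $a$ plays $x^*$ and never stops, and $b$ is honest and gets $1$. Let $M_n$ be the state of $a$ just before she reads $y_n$ in this run. All but finitely many $M_n$ recur infinitely often. It therefore suffices to show that if $M_n=M_{n'}=M$ is such a state and $n,n'\ge1$, then $n\equiv n'\pmod{Npqr}$.

Pick $l\geq\max(n,n')+Nq$ with $M_l=M$. The words $y_n^*\cdots y_{l-1}^*$ and $y_{n'}^*\cdots y_{l-1}^*$ both lead $a$ from $M$ back to $M$ without a stop. If $n\not\equiv n'\pmod{Nq}$, neither is a prefix of the other. They then have uncountably many infinite concatenations, one of which is not ultimately periodic. By playing it from round $n$ on, $b$ would get $2$. Hence $n\equiv n'\pmod{Nq}$.

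So $a$ receives the same inputs from round $n$ on as from round $n'$ on, and gives the same outputs. This yields $n\equiv n'\pmod p$.

Finally, fix a sequence in $Y^\omega$ that is not ultimately periodic and does not begin with $y_n^*=y_{n'}^*$. Let $b$ play it from round $n$ on, or from round $n'$ on. He must not get $2$, so $a$ stops in a round divisible by $r$ in both cases. She does so after the same number of rounds, so $n\equiv n'\pmod r$.
\end{proof}
\end{example}

For these games the bound stated in \cite{LP} is $2T+1$ bits. With $p=q=r=1$ it allows one bit, yet $N=3$ already forces three states.

More generally, let $N$ be a power of two, and let $p,q,r$ be $2^T-1$, $2^T-3$, $2^T-5$ with $T\geq3$. Then every equilibrium needs $3T+\log|V|-O(1)$ bits, while Theorem~\ref{thm:one} gives $3T+\log|V|+2$. So for two players with $k=1$ and $D=0$, the corrected bound is optimal up to an additive constant. We make no claim of optimality for other parameters.

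\end{document}
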